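\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fl{\mathfrak l}
\def\wg{\widehat{\mathfrak g}}
\def\wh{\widehat{\mathfrak h}}
\def\U{\mathcal U}
\def\A{\mathcal A}
\def\1{{\bf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\wt{{\rm wt}}
\def\pr{{\rm pr}}
\def\Hom{{\rm Hom}}

\begin{document}

\begin{center}
{\Large\bf Verma type modules and Zhu algebras of the\\ parafermion vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any finite dimensional simple Lie algebra $\g$ we construct the Verma type modules of the universal parafermion vertex operator algebra $N(\g,k)$ generated by weight spaces of $\g$-modules. This decides a conjecture of Dong and Ren in every case. The Zhu algebra of $N(sl_n,k)$ is determined for all $n$ and all nonzero noncritical levels.
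\end{abstract}

\section{Introduction}

The subject of this paper is the universal parafermion vertex operator algebra $N(\g,k)$, the commutant of the Heisenberg subalgebra $M_{\wh}(k)$ in the universal affine vertex operator algebra $V_{\wg}(k,0)$. We compute its Verma type modules generated by weight spaces of $\g$-modules and, in type $A$, its Zhu algebra.

Parafermion algebras grew out of the $Z$-algebras of \cite{LW}; see also \cite{DL}. Generators of $N(\g,k)$ and of its simple quotient $K(\g,k)$ were found in \cite{DLWY}, \cite{DW}. For a positive integer $k$, the irreducible $K(sl_2,k)$-modules were classified in \cite{ALY}. Dong and Ren \cite{DR} then proved that every $K(\g,k)$ is rational and found its irreducible modules.

Much less is known about $N(\g,k)$, whose defining relations are not available in higher rank. The duality theory of \cite{CKLR} assumes a vertex tensor category containing the modules in question. Adamovi\'c and Wang \cite{AW} recently gave a presentation of the Zhu algebra of $N(sl_2,k)$ and classified its irreducible modules, using explicit operator products and null vectors.

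Let $k$ be a positive integer, $\Lambda$ a dominant integral weight with $\<\Lambda,\theta\>\le k$, and $\lambda$ a weight of the simple $\g$-module $L_\g(\Lambda)$. The Heisenberg highest weight vectors of weight $\lambda$ in the Weyl module $V_{\wg}(k,\Lambda)$ form an $N(\g,k)$-module $N^{\Lambda,\lambda}$, generated by $L_\g(\Lambda)_\lambda$. At the end of Section 3 of \cite{DR} it is conjectured that this module is of Verma type.

Our results are as follows.

(1) For any $\g$ and any $k\ne0,-h^\vee$, the Verma type module generated by a weight space of a $\g$-module is a vacuum space of an explicit induced $\wg$-module (Theorem \ref{verma}).

(2) Let $\lambda^+$ be the dominant Weyl conjugate of $\lambda$ and write $\Lambda-\lambda^+=\sum_im_i\alpha_i$. Then $N^{\Lambda,\lambda}$ is of Verma type if and only if $m_i>\Lambda(h_{\alpha_i})$ for every $i$ (Theorem \ref{criterion}). So the conjecture always fails for $sl_2$ and $sl_3$, but there are weights for which it holds already for $sl_4$.

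(3) For $\g=sl_n$, the Zhu algebra $A(N(\g,k))$ embeds in the centralizer $U(\g)^\h$. The image consists of the elements whose Harish-Chandra projections along opposite maximal parabolic subalgebras agree after a shift by the level (Theorem \ref{zhu}). The irreducible admissible modules of $N(sl_n,k)$ and $K(sl_n,k)$ can be read off from this.

These are theorems about one family of commutants. We obtain nothing on the rationality of general commutants, the larger problem behind \cite{DR}. Nor do we advance the problem of deducing $C_2$-cofiniteness from rationality, for which see \cite{DGRZ}, \cite{DRXZ}. Outside type $A$ the embedding in (3) can fail, and we do not determine the Zhu algebra there.

No relations among the generators of $N(\g,k)$ are used. As in the theory of $Z$-algebras, we try to recover the root currents from the vacuum space. An abstract module only sees products of currents of total weight zero. These satisfy Euler differential equations, and inserting one more pair of opposite currents turns them into equations for each current separately.

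Section 2 fixes notation and Section 3 derives the differential equations. Results (1) and (2) are proved in Sections 4 and 5. Section 6 treats the Zhu algebra and Section 7 the irreducible modules. We use admissible modules and $A(V)$-theory as in \cite{DLM}, \cite{Z}.

\section{Vertex operator algebras $V_{\wg}(k,0)$ and $N(\g,k)$}

Let $\g$ be a finite dimensional simple Lie algebra with Cartan subalgebra $\h$, root system $\Delta$, simple roots $\alpha_i$, highest root $\theta$ and root lattice $Q$. Normalize the invariant form by $\<\theta,\theta\>=2$, and let $t_\alpha\in\h$ correspond to $\alpha\in\h^*$. Choose root vectors so that each $x_\alpha,h_\alpha,x_{-\alpha}$ is an $sl_2$-triple. Fix $k\in\C$ with $k\ne0,-h^\vee$ and put $k_\alpha=k\<x_\alpha,x_{-\alpha}\>$.

Let $\U$ be the enveloping algebra of $\wg$ at level $k$, so that
\begin{equation}\label{bracket}
[a(m),b(n)]=[a,b](m+n)+mk\<a,b\>\delta_{m+n,0}.
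\end{equation}
It is graded by $\h$-weight and by the degree $\deg a(n)=-n$. For a $\g$-module $E$, let $V_{\wg}(k,E)$ be the induced $\wg$-module with $E$ in degree zero. Write $V_{\wg}(k,\Lambda)$ when $E=L_\g(\Lambda)$. The weak modules of the vertex operator algebra $V=V_{\wg}(k,0)$ are the restricted $\U$-modules \cite{LL}. We denote the $\h$-weight spaces of a module $M$ by $M(\lambda)$. Put
$$\Omega_\lambda(M)=\{w\in M(\lambda)\mid h(n)w=0\text{ for }h\in\h,\ n>0\}.$$
Then $N=N(\g,k)=\Omega_0(V)$ and $N^{\Lambda,\lambda}=\Omega_\lambda(V_{\wg}(k,\Lambda))$. The weight zero subalgebra is
$$V^0=V(0)=M_{\wh}(k)\otimes N.$$
If $M$ is a graded restricted module and $M(\lambda)$ has no negative degrees, then $M(\lambda)=M_{\wh}(k,\lambda)\otimes\Omega_\lambda(M)$. Here $M_{\wh}(k,\lambda)$ is the Fock module and $\Omega_\lambda(M)$ is an admissible $N$-module.

A weak module generated by a subspace $U$ is spanned by the vectors $v_nu$ with $u\in U$ \cite[Section 4.5]{LL}. Consequently, if a weak $V$-module $M$ is generated by $U\subset M(\lambda)$, then $U$ generates $M(\lambda)$ over $V^0$.

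By \cite{FZ}, $A(V)\cong U(\g)$, with
\begin{equation}\label{FZ}
[a^1(-j_1-1)\cdots a^m(-j_m-1)\1]\longmapsto(-1)^{j_1+\cdots+j_m}a^m\cdots a^1.
\end{equation}
The inclusion $N\subset V$ induces an algebra homomorphism
$$\pi:A(N)\longrightarrow U(\g)^\h,$$
through which every $U(\g)^\h$-module is an $A(N)$-module. We also have $A(V^0)=S(\h)\otimes A(N)$.

For an $A(N)$-module $U$, let $M(U)$ be the Verma type module of \cite{DLM}. It is generated by $M(U)(0)=U$. Any $A(N)$-map from $U$ to the degree zero part of an admissible module extends uniquely to $M(U)$. An admissible module $M$ is \emph{of Verma type} if the canonical map $M(M(0))\to M$ is an isomorphism.

\section{Correlation functions}

A \emph{tuple} will mean a sequence $a=(a^1,\dots,a^n)$ of elements of $\g$, each lying in $\h$ or in a root space. A tuple, or a subset of its indices, is \emph{neutral} if its weights add up to zero. Set $D(z)=\prod_{i<j}(z_i-z_j)^2$ and
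$$R_a(z)=D(z)\,a^1(z_1)\cdots a^n(z_n)\1.$$
By locality, $R_a$ lies in $V[[z_1,\dots,z_n]]$ and is unchanged when the $a^i$ and the $z_i$ are permuted together. Its coefficients of total degree $e$ have conformal weight $e-n(n-2)$. The coefficients of the $R_a$ with $a$ neutral span $V^0$.

For a vector $u$ in a weak $V$-module, associativity gives
\begin{equation}\label{iterate}
Y(R_a(x),w)u=\Big(D(z)\,a^1(z_1)\cdots a^n(z_n)u\Big)\Big|_{z_i=w+x_i}.
\end{equation}
In particular, if $a=(b,c)$ is the concatenation of two tuples, then
\begin{equation}\label{concat}
\prod_{i,j}(w+x_i-y_j)^2\;Y(R_b(x),w)R_c(y)=R_a(w+x,y).
\end{equation}

Let $W=\bigoplus_{d\ge0}W(d)$ be an admissible $V^0$-module. The root currents do not act on $W$, but the left side of (\ref{iterate}) still makes sense for neutral $a$. Let $o_{d,r}(v):W(r)\to W(d)$ be the component of $Y(v,1)$, and put
$$p_a^{d,r}(z)=o_{d,r}\big(R_a(z_1-1,\dots,z_n-1)\big),\qquad p_a^d=p_a^{d,0}.$$
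These are formal power series in the $z_i-1$ with coefficients in $\Hom(W(r),W(d))$. For a set $B$ of indices let $\partial_B=\sum_{i\in B}z_i\,\partial/\partial z_i$. These operators commute with each other.

\begin{lem}\label{euler}
Let $a=(b,c)$ with $b$ and $c$ neutral of lengths $l$ and $m$, and write $z=(z',z'')$ accordingly. Then
$$p_a^d(wz',z'')=\sum_{j\le j_0}w^jq_j(z),\qquad j_0=d+l(l-2)+2lm,$$
where the sum is finite, $j$ runs over integers, and
$$q_{j_0}=(z_1\cdots z_l)^{2m}\,p_b^d(z')\,p_c^0(z'').$$
Each $q_j$ is obtained from $p_a^d$ by applying a polynomial in $\partial_{\{1,\dots,l\}}$. For every neutral set $B$ of indices, $p_a^d$ is annihilated by a polynomial in $\partial_B$ with simple integer roots.
\end{lem}

\begin{proof}
Take $u\in W(0)$ and $f\in W(d)^*$, and consider
$$\prod_{i,j}(w_1+x_i-w_2-y_j)^2\,\big\<f,Y(R_b(x),w_1)Y(R_c(y),w_2)u\big\>.$$
By duality, the coefficient of each monomial in $x,y$ is the expansion of an element of $\C[w_1^{\pm1},w_2^{\pm1},(w_1-w_2)^{-1}]$. The product in the opposite order and the iterate are expansions of the same element. By (\ref{concat}) the iterate is $\<f,Y(R_a(w_1-w_2+x,y),w_2)u\>$, which has no pole at $w_1=w_2$. So each coefficient is a Laurent polynomial.

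Now put $w_1=w$, $w_2=1$, $x_i=w(z'_i-1)$ and $y_j=z''_j-1$. Using the conformal weights of the coefficients of $R_b$, we get
\begin{align*}
p_a^d(wz',z'')&=\prod_{i,j}(wz'_i-z''_j)^2\sum_{s\ge0}w^{d-s+l(l-2)}\,p_b^{d,s}(z')\,p_c^{s,0}(z'')\\
&=\prod_{i,j}(wz'_i-z''_j)^2\sum_{s\ge0}w^{s+l(l-2)}\,p_c^{d,s}(z'')\,p_b^{s,0}(z').
\end{align*}
The first line bounds the exponents of $w$ above by $j_0$ and gives $q_{j_0}$. The second bounds them below by $l(l-2)$.

Applying powers of $w\,\partial/\partial w$ at $w=1$ gives $\varphi(\partial_{\{1,\dots,l\}})p_a^d=\sum_j\varphi(j)q_j$ for every polynomial $\varphi$. This proves the remaining assertions for $B=\{1,\dots,l\}$. A general $B$ is reduced to this case by permuting the indices.
\end{proof}

With $c$ empty, the same computation shows that $p_a^d$ is homogeneous of degree $d+n(n-2)$.

\begin{prop}\label{laurent}
Assume that $p_c^0$ is a Laurent polynomial for each pair $c=(x_\alpha,x_{-\alpha})$. Then $p_b^d$ is a Laurent polynomial for every neutral tuple $b$ and every $d\ge 0$.
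\end{prop}

\begin{proof}
It suffices to show, for each index $i$, that $p_b^d$ is annihilated by a polynomial in $\partial_{\{i\}}$ with simple integer roots. If $b^i\in\h$, then $\{i\}$ is neutral and Lemma \ref{euler} applies.

Suppose that $b^i$ has weight $\alpha\in\Delta$. Take $c=(x_\alpha,x_{-\alpha})$, with variables $z_{l+1},z_{l+2}$, and let $a=(b,c)$. The set $B=\{i,l+2\}$ is neutral. So $\varphi(\partial_B)p_a^d=0$ for some $\varphi$ with simple integer roots, and therefore $\varphi(\partial_B)q_{j_0}=0$.

By hypothesis and homogeneity, $p_c^0=\sum_jC_j(z_{l+1}/z_{l+2})^j$ is a finite sum with $C_j\in{\rm End}\,W(0)$. Separating the powers of $z_{l+1}/z_{l+2}$ in the equation for $q_{j_0}$ gives
$$\varphi(\partial_{\{i\}}+4-j)\,p_b^d\,C_j=0\qquad\text{for all }j.$$
Since $R_c(0,0)=k_\alpha\1$, the sum $\sum_jC_j$ is the nonzero scalar $k_\alpha$. Thus the least common multiple of the finitely many polynomials $\varphi(\partial_{\{i\}}+4-j)$ annihilates $p_b^d$.
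\end{proof}

\section{Verma type modules for $N(\g,k)$}

Let $U$ be a $U(\g)^\h$-module on which $\h$ acts by $\lambda\in\h^*$. It is the $\lambda$-weight space of the $\g$-module
$$E(U)=U(\g)\otimes_{U(\g)^\h}U.$$
Let $\A\subset\U$ be the subalgebra spanned by the elements of weight zero and degree at most zero. As the degree zero part of $V_{\wg}(k,E(U))(\lambda)$, the space $U$ is an $\A$-module. Define
$$X(U)=\U\otimes_\A U.$$
This module is graded by weight and degree, and it maps onto $V_{\wg}(k,E(U))$. Its weight space $X(U)(\lambda)=\U(0)\otimes_\A U$ is $U$ in degree zero and vanishes in negative degrees. We do not impose $x_\alpha(n)U=0$ for $n>0$, so other weight spaces may have negative degrees.

\begin{lem}\label{restricted}
We have $x_\alpha(j)U=0$ in $X(U)$ for all $\alpha\in\Delta$ and $j\ge3$. In particular, $X(U)$ is a weak $V$-module.
\end{lem}

\begin{proof}
Write $e,h,f$ for $x_\alpha,h_\alpha,x_{-\alpha}$ and let $u\in U$. By the definition of the action of $\A$, we have $h(n)u=0$ for $n>0$ and $f(-i)e(j)u=0$ for $1\le i\le j$. For $1\le i<j$ it follows that
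$$f(-i)e(j)e(i)u=-h(j-i)e(i)u=-2e(j)u.$$
Therefore
$$0=e(i)f(-i)e(j)u=(h(0)+ik_\alpha)e(j)u-2e(j)u=(\lambda(h)+ik_\alpha)e(j)u.$$
If $j\ge3$, subtracting the cases $i=1$ and $i=2$ gives $e(j)u=0$. So $\g\otimes t^3\C[t]$ annihilates the generating subspace $U$, and $X(U)$ is restricted.
\end{proof}

\begin{thm}\label{verma}
The canonical map $M(U)\to\Omega_\lambda(X(U))$ is an isomorphism of $N(\g,k)$-modules.
\end{thm}

\begin{proof}
Put $W=M_{\wh}(k,\lambda)\otimes M(U)$. The canonical map gives a $V^0$-homomorphism $\Psi:W\to X(U)(\lambda)$ which is the identity on $U$. We construct its inverse.

The series $p_a^0$ depend only on the $A(V^0)$-module $U$, so they can be computed in $V_{\wg}(k,E(U))$. There they are Laurent polynomials by (\ref{iterate}). By Proposition \ref{laurent}, all the series $p_a^d$ of $W$ are Laurent polynomials. Hence $F_a^d=p_a^d/D$ is a rational function, homogeneous of degree $d-n$.

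For a neutral word $y=a^1(m_1)\cdots a^n(m_n)$ of degree $d$, let $\Phi(y)\in\Hom(U,W(d))$ be the coefficient of $\prod_iz_i^{-m_i-1}$ in the expansion of $F_a^d$ for $|z_1|>\cdots>|z_n|$. Put $\Phi(y)=0$ if $d<0$.

We first check that $\Phi$ respects (\ref{bracket}). Let $a'$ be obtained from $a$ by replacing $a^i,a^{i+1}$ with $[a^i,a^{i+1}]$, placed at $z_{i+1}$. Let $a''$ be obtained by omitting both entries. Then
$$F_a^d-\frac{F_{a'}^d}{z_i-z_{i+1}}-\frac{k\<a^i,a^{i+1}\>F_{a''}^d}{(z_i-z_{i+1})^2}$$
has no pole along $z_i=z_{i+1}$. Indeed, the operator product expansion in $V$ gives this statement with each $F^d$ replaced by $R/D$. After clearing denominators, it says that a certain combination of $R_a,R_{a'},R_{a''}$ is divisible by $(z_i-z_{i+1})^2$. The coefficients of that combination are polynomials in the differences of the variables, so the divisibility passes to the $p^d$.

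The function $F_a^d$ is unchanged by simultaneous permutations of entries and variables. Taking residues at $z_i=z_{i+1}$ now shows that interchanging the $i$-th and $(i+1)$-st factors of $y$ changes $\Phi(y)$ as (\ref{bracket}) prescribes. So we have a linear map $\Phi:\U(0)\otimes U\to W$.

Next let $y$ and $y'$ be neutral words with tuples $b$ and $c$, and let $a=(b,c)$. Dividing the formula of Lemma \ref{euler} by $D$, we find that as $w\to\infty$,
$$F_a^d(wz',z'')=w^{d-l}\big(F_b^d(z')F_c^0(z'')+O(w^{-1})\big).$$
If $yy'$ has degree $d$ and $y'$ has degree $s$, then $\Phi(yy')$ is the coefficient of a monomial of degree $d-s-l$ in $z'$. Hence $\Phi(yy')=0$ when $s<0$, and $\Phi(yy')=\Phi(y)\Phi(y')$ when $s=0$. In the second case $\Phi(y')$ is the action of $y'\in\A$ on $U$, by (\ref{iterate}) in $V_{\wg}(k,E(U))$. Thus $\Phi$ descends to a map
$$\Phi:X(U)(\lambda)=\U(0)\otimes_\A U\longrightarrow W.$$

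The image of $\Phi$ contains the coefficients of each Laurent polynomial $p_a^du$, and so also its Taylor coefficients at $(1,\dots,1)$. It therefore contains $o_{d,0}(v)u$ for all $v\in V^0$, $u\in U$ and $d\ge 0$. Since $U$ generates $W$, the map $\Phi$ is onto.

Finally, $\Psi$ carries the series $p_a^d$ of $W$ to those of $X(U)(\lambda)$. By Lemma \ref{restricted}, formula (\ref{iterate}) holds in $X(U)$, and it gives $\Psi(\Phi(y)u)=yu$. So $\Psi\Phi$ is the identity. As $\Phi$ is onto, $\Psi$ is an isomorphism.
\end{proof}

\section{The modules $N^{\Lambda,\lambda}$}

Let $\Lambda$ be a dominant integral weight, $\lambda$ a weight of $L_\g(\Lambda)$, and $U=L_\g(\Lambda)_\lambda$. Write $\Lambda-\lambda^+=\sum_im_i\alpha_i$ as in the introduction, and consider the condition
\begin{equation}\label{deep}
m_i>\Lambda(h_{\alpha_i})\qquad\text{for all }i.
\end{equation}
A change of simple roots moves $\Lambda$, $\lambda^+$ and the $\alpha_i$ by the same element of the Weyl group. So (\ref{deep}) depends only on the module $L_\g(\Lambda)$ and on $\lambda$. Put
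$$\nu_i=\Lambda-(\Lambda(h_{\alpha_i})+1)\alpha_i.$$
Then (\ref{deep}) says that $\lambda^+\le\nu_i$ for all $i$. Recall that the maximal submodule of the Verma $\g$-module of highest weight $\Lambda$ is generated by singular vectors $v_i$ of weights $\nu_i$.

We need the following theorem of Fernando \cite{F}. Every simple weight $\g$-module with finite dimensional weight spaces is the simple quotient of some $U(\g)\otimes_{U(\mathfrak p)}S$. Here $\mathfrak p\supset\h$ is parabolic with Levi factor $\fl$, and $S$ is a simple weight $\fl$-module on which every root vector of $\fl$ acts bijectively.

\begin{lem}\label{finite}
If (\ref{deep}) holds, the natural map $E(U)\to L_\g(\Lambda)$ is an isomorphism.
\end{lem}

\begin{proof}
Each weight space of $U(\g)$ is a finitely generated right $U(\g)^\h$-module, because the same is true for $S(\g)$. So $E(U)$ has finite dimensional weight spaces.

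Suppose that the kernel is nonzero. It is finitely generated since $U(\g)$ is Noetherian, so it has a simple quotient $L$. We obtain an exact sequence
$$0\to L\to E\to L_\g(\Lambda)\to0$$
with $L_\lambda=0$. It does not split, because $E_\lambda$ generates $E$. We will reach a contradiction by showing that $\lambda$ is a weight of $L$.

Take $\mathfrak p$, $\fl$ and $S$ for $L$ as in Fernando's theorem. Choose the simple roots so that $\mathfrak p$ is standard, with $\fl$ corresponding to a set $J$ of indices. Let $\varpi\in\h$ satisfy $\alpha_j(\varpi)=0$ for $j\in J$ and $\alpha_j(\varpi)=1$ otherwise.

Since the sequence does not split, $L$ has the infinitesimal character of $L_\g(\Lambda)$. By Harish-Chandra's theorem, the center of $\fl$ acts on $S$ by the restriction of $\eta=w(\Lambda+\rho)-\rho$ for some $w$ in the Weyl group. Note that $\eta\le\Lambda$. There are two cases.

If $\eta(\varpi)=\Lambda(\varpi)$, the weights of $S$ differ from $\Lambda$ by elements of the root lattice of $\fl$. They fill a coset of that lattice, so $\Lambda$ is a weight of $L$. Put $\nu=\Lambda$.

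If $\eta(\varpi)<\Lambda(\varpi)$, the highest $\varpi$-eigenspace of $E$ maps isomorphically onto that of $L_\g(\Lambda)$. So $E$ contains a singular vector of weight $\Lambda$. This vector generates $E$, since the sequence does not split. Hence $L$ is a highest weight module of highest weight $\nu_i$ for some $i$. Put $\nu=\nu_i$.

In both cases $\nu$ is a weight of $L$ and $\lambda^+\le\nu$.

A root vector acts on the simple module $L$ either injectively or locally nilpotently. Let $F$ be the set of $j$ for which $x_{-\alpha_j}$ is locally nilpotent. Then $F$ is disjoint from $J$. So for $j\in F$ the vector $x_{\alpha_j}$ annihilates $S$ and is locally nilpotent as well. Thus $L$ is a sum of finite dimensional modules for the Levi subalgebra $\fl_F$. In both cases $\nu$ is dominant for $\fl_F$.

Let $\mu$ be the $\fl_F$-dominant conjugate of $\lambda$ under the Weyl group of $\fl_F$. Then $\mu\le\lambda^+\le\nu$, say $\nu-\mu=\sum_jn_j\alpha_j$. By injectivity, $\nu'=\nu-\sum_{j\notin F}n_j\alpha_j$ is a weight of $L$. Since $\nu'-\mu$ is a sum of positive roots of $\fl_F$ and $\mu$ is $\fl_F$-dominant, $\mu$ is a weight of $L$. Then so is $\lambda$, a contradiction.
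\end{proof}

\begin{thm}\label{criterion}
Let $k$ be a positive integer and $\<\Lambda,\theta\>\le k$. Then $N^{\Lambda,\lambda}$ is a Verma type $N(\g,k)$-module if and only if (\ref{deep}) holds.
\end{thm}

\begin{proof}
Suppose first that $m_i\le\Lambda(h_{\alpha_i})$ for some $i$. Choose the simple roots so that $\lambda$ is dominant. Let $E$ be the quotient of the Verma $\g$-module of highest weight $\Lambda$ by the submodule generated by the $v_j$ with $j\ne i$. The kernel $E'$ of $E\to L_\g(\Lambda)$ is generated by $v_i$. It is nonzero, and $E'_\lambda=0$ because $\lambda\not\le\nu_i$. So $E_\lambda=U$. The submodule generated by $U$ maps onto $L_\g(\Lambda)$, so it contains the highest weight vector and equals $E$.

It follows that $\Omega_\lambda(V_{\wg}(k,E))$ is an admissible $N$-module generated by its top level $U$. It maps onto $N^{\Lambda,\lambda}$ with kernel $\Omega_\lambda(V_{\wg}(k,E'))$. This kernel is nonzero, since every element of $\Lambda+Q$ is a weight of $V_{\wg}(k,E')$. Hence $N^{\Lambda,\lambda}$ is not of Verma type.

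Now assume (\ref{deep}). By Theorem \ref{verma} it is enough to prove that the natural surjection from $X=X(U)$ to $V_{\wg}(k,\Lambda)$ is injective. By Lemma \ref{finite}, $U(\g)U\cong L_\g(\Lambda)$. In particular, $X$ is a sum of finite dimensional $\g$-modules.

We claim that $Y=U(\g\otimes\C[t])U$ is finite dimensional. The part of $Y$ of negative degree has no vector of weight $\lambda$. So its highest weights are dominant weights $\mu\in\lambda+Q$ with $\mu\not\ge\lambda^+$. There are only finitely many such $\mu$, as the inverse Cartan matrix has positive entries. Thus $Y$ has finitely many weights, and each $x_\alpha(j)$ with $j\ge1$ is nilpotent on $Y$. By Lemma \ref{restricted} and the Poincar\'e--Birkhoff--Witt theorem, $U(\g\otimes t\C[t])U$ is spanned by ordered monomials in the $x_\alpha(1)$ and $x_\alpha(2)$ applied to $U$. This space is therefore finite dimensional, and so is the $\g$-module $Y$ that it generates.

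Consequently $X=U(\g\otimes t^{-1}\C[t^{-1}])Y$ lies in the category $\mathcal O$ of the affine Kac--Moody algebra, with the derivation acting by minus the degree. Let $\widehat\Lambda$ be the highest weight of $V_{\wg}(k,\Lambda)$. At positive level, a module in $\mathcal O$ is a direct sum of submodules indexed by dot orbits of the affine Weyl group, each having its simple subquotients in the corresponding orbit \cite{KK}, \cite{DGK}.

The surjection $X\to V_{\wg}(k,\Lambda)$ annihilates every summand except that of $\widehat\Lambda$. It is injective on $U$, which is a full weight space of $X$ for the affine Cartan subalgebra. So $U$ lies in the summand of $\widehat\Lambda$, and this summand is all of $X$. Since $\widehat\Lambda$ is dominant integral, it is the largest element of its dot orbit. Hence $X$ has no negative degrees. Thus $\g\otimes t\C[t]$ annihilates $U(\g)U$, and we obtain a homomorphism $V_{\wg}(k,\Lambda)\to X$ inverse to the natural surjection.
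\end{proof}

\begin{rem}{\rm
Condition (\ref{deep}) fails whenever $\lambda$ is an extremal weight. It always fails for $sl_2$, where $2m_1\le\Lambda(h_{\alpha_1})$. For $sl_3$, together with the dominance of $\lambda^+$ it would give both $m_2>m_1$ and $m_1>m_2$. For $sl_4$ and $k\ge4$ it holds when $\lambda=0$ and $\Lambda$ has Dynkin labels $(1,2,1)$, since then $(m_1,m_2,m_3)=(2,3,2)$.}
\end{rem}

\section{The Zhu algebra of $N(sl_n,k)$}

We begin with two lemmas that hold for every $\g$. Let $\pr:V^0=M_{\wh}(k)\otimes N\to N$ be the projection that annihilates all $h(-j)V^0$ with $h\in\h$ and $j>0$. Write $\overline v\in A(N)$ for the class of $\pr\,v$. The map $v\mapsto\overline v$ is the composite of $V^0\to A(V^0)=S(\h)\otimes A(N)$ with the augmentation of $S(\h)$. Hence it vanishes on $O(V^0)$.

Let $G_mV$ be spanned by the vectors $a^1(n_1)\cdots a^r(n_r)\1$ in which at most $m$ of the $a^i$ are root vectors and the rest lie in $\h$. Define $G_mU(\g)$ in the same way. The Heisenberg algebra preserves $G_mV$, and (\ref{FZ}) maps $G_mV$ into $G_mU(\g)$.

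Let $\beta=(\beta_1,\dots,\beta_m)$ be a family of roots with sum zero, with repetitions and $m=0$ allowed. Fix one ordering of each such family. Put $x_\beta=x_{\beta_1}\cdots x_{\beta_m}$, and let $\h_\beta$ be the span of the $t_{\beta_i}$. The $x_\beta$ of length $m$ form an $S(\h)$-basis of $G_mU(\g)^\h/G_{m-1}U(\g)^\h$. Define a linear map $v_\beta:\C[s_1,\dots,s_m]\to V^0$ by
$$v_\beta(s_1^{j_1}\cdots s_m^{j_m})=j_1!\cdots j_m!\;x_{\beta_1}(-j_1-1)\cdots x_{\beta_m}(-j_m-1)\1.$$
Moving the Heisenberg modes to the left, we see that the elements $\overline{v_\beta(\varphi)}$ with $\beta$ of length at most $m$ span $\overline{G_mV^0}$. For a neutral set $B$ of indices put $s_B=\sum_{i\in B}s_i$.

\begin{lem}\label{relation}
For a monomial $\varphi$ we have $\overline{v_\beta(s_B\varphi)}\in\C\,\overline{v_\beta(\varphi)}+\overline{G_{m-1}V^0}$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the vectors of $V^0$ formed from the factors of $v_\beta(\varphi)$ inside and outside $B$, respectively. A commutator of two root modes lowers the number of root factors. So modulo $G_{m-1}V^0$, only creation modes contribute to $Y(u,z)v$, and they commute. Hence
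$$u\circ v\equiv u_{-2}v+(\wt\,u)\,u_{-1}v\equiv v_\beta(s_B\varphi)+(\wt\,u)\,v_\beta(\varphi).$$
Since $u\circ v\in O(V^0)$, the lemma follows.
\end{proof}

\begin{lem}\label{leading}
Modulo $G_{m-1}U(\g)$ we have
$$\pi\Big(\overline{v_\beta(s_1^{j_1}\cdots s_m^{j_m})}\Big)\equiv x_\beta\prod_{i=1}^m\prod_{r=1}^{j_i}\Big(-r-\frac{t_{\beta_i}}k\Big).$$
\end{lem}

\begin{proof}
Set $v(z)=v_\beta(e^{z_1s_1+\cdots+z_ms_m})$. For $h\in\h$ and $j>0$,
$$h(j)v(z)\equiv\sum_i\beta_i(h)z_i^j\,v(z)\pmod{G_{m-1}V^0}.$$
In a direct sum of Fock modules, a solution of these equations is determined by its vacuum component. Hence $v(z)\equiv e(z)\otimes\pr\,v(z)$, where
$$e(z)=\exp\Big(\sum_i\sum_{j>0}\frac{t_{\beta_i}(-j)z_i^j}{jk}\Big)\1.$$
Under (\ref{FZ}), $e(z)$ maps to $\prod_i(1+z_i)^{t_{\beta_i}/k}$, and $v(z)$ maps to $x_\beta\prod_i(1+z_i)^{-1}$ modulo $G_{m-1}U(\g)$. Therefore
$$\pi\big(\overline{v(z)}\big)\equiv x_\beta\prod_i(1+z_i)^{-1-t_{\beta_i}/k}.$$
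Now compare Taylor coefficients.
\end{proof}

For the rest of this section let $\g=sl_n$.

\begin{lem}\label{graph}
The kernel of the homomorphism $\C[s_1,\dots,s_m]\to S(\h_\beta)$ given by $s_i\mapsto t_{\beta_i}$ is generated by the $s_B$ with $B$ neutral.
\end{lem}

\begin{proof}
Draw the root $\epsilon_p-\epsilon_q$ as an arrow from $p$ to $q$. Since $\sum_i\beta_i=0$, the arrows of $\beta$ split into directed cycles. So each component of the resulting graph is strongly connected.

Let numbers $c_i$ be attached to the arrows, with $\sum_{i\in B}c_i=0$ for every neutral $B$. They add up to zero along directed cycles, and hence along all closed directed walks. So their sum along a directed path depends only on its end points. This gives $\xi\in\h$ with $c_i=\beta_i(\xi)$ for all $i$. Dually, the $s_B$ span all the linear relations among the $t_{\beta_i}$.
\end{proof}

For a nonempty proper subset $I\subset\{1,\dots,n\}$, let $\varpi_I\in\h$ be the traceless part of the diagonal matrix $\sum_{i\in I}E_{ii}$. Let $\g=\g_I^{-1}\oplus\fl_I\oplus\g_I^1$ be the eigenspace decomposition of ${\rm ad}\,\varpi_I$. The Harish-Chandra homomorphism $\gamma_I:U(\g)^\h\to U(\fl_I)$ is defined by
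$$u-\gamma_I(u)\in U(\g)\g_I^1.$$
The complement $I^c$ gives the same Levi subalgebra and the opposite parabolic. Let $\tau_I$ be the automorphism of $U(\fl_I)$ with $\tau_I(y)=y-k\<\varpi_I,y\>$ for $y\in\fl_I$.

\begin{thm}\label{zhu}
Let $\g=sl_n$ and $k\ne0,-n$. Then $\pi$ is an isomorphism from $A(N(\g,k))$ onto
$$\Gamma=\{u\in U(\g)^\h\mid\gamma_I(u)=\tau_I\gamma_{I^c}(u)\text{ for all }I\}.$$
\end{thm}

\begin{proof}
For each $\beta$ choose homogeneous polynomials $\varphi$ whose images form a basis of $S(\h_\beta)$. By Lemmas \ref{relation} and \ref{graph}, with induction on $m$ and then on the degree, the corresponding elements $\overline{v_\beta(\varphi)}$ span $A(N)$.

By Lemma \ref{leading}, $\pi(\overline{v_\beta(\varphi)})\equiv x_\beta f$ modulo $G_{m-1}U(\g)$, where $f\in S(\h_\beta)$ has leading term $\varphi(-t_{\beta_1}/k,\dots,-t_{\beta_m}/k)$. These images are linearly independent, so $\pi$ is injective. Moreover, the associated graded space of its image is
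\begin{equation}\label{gr}
\bigoplus_\beta x_\beta\,S(\h_\beta).
\end{equation}

Next we show that the image lies in $\Gamma$. Let $S=U(\fl_I)$ be the regular module, and let $E$ be the $\g$-module induced from $S$ with $\g_I^1S=0$. For $v\in N$, the zero mode $o(v)$ acts on $S\subset V_{\wg}(k,E)$ as $\gamma_I(\pi[v])$.

Twist $V_{\wg}(k,E)$ by Li's operator $\Delta(-\varpi_I,z)$ \cite{L}. In the new module, $y(m)$ acts as
$$y(m-j)-k\<\varpi_I,y\>\delta_{m,0}\qquad\text{if }[\varpi_I,y]=jy.$$
The action of $N$ does not change, since $\Delta(-\varpi_I,z)$ is the identity on $N$. For the new action, $S$ is annihilated by $\g\otimes t\C[t]$ and by $\g_I^{-1}=\g_{I^c}^1$, while $\fl_I$ acts through $\tau_I$. So $o(v)$ also acts on $S$ as $\tau_I\gamma_{I^c}(\pi[v])$. As $S$ is faithful, $\pi[v]\in\Gamma$.

Conversely, let $u\in\Gamma\cap G_mU(\g)$. Write $u\equiv\sum_\beta x_\beta f_\beta$ modulo $G_{m-1}U(\g)$, with $\beta$ of length $m$ and $f_\beta\in S(\h)$. Fix $\beta$, and let $I$ be a nonempty proper union of components of its graph on the vertex set $\{1,\dots,n\}$.

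The maps $\gamma_I$ and $\gamma_{I^c}$ preserve the filtration. On the associated graded space they keep the terms whose roots all belong to $\fl_I$ and delete the others. Hence $f_\beta=\tau_I(f_\beta)$. A polynomial invariant under translation by $k\varpi_I$ is constant in that direction. These $\varpi_I$ span the orthogonal complement of $\h_\beta$, so $f_\beta\in S(\h_\beta)$.

By (\ref{gr}) we can subtract from $u$ an element of the image of $\pi$ and land in $\Gamma\cap G_{m-1}U(\g)$. Induction on $m$ finishes the proof.
\end{proof}

For $n=2$, the theorem says that the spectrum of the Zhu algebra is a plane in which two parabolas are glued together. They are the loci of highest and of lowest weight vectors, and the gluing shifts the weight by $k$. This is the algebra presented by generators and relations in \cite{AW}.

\section{Representations of $N(sl_n,k)$ and $K(sl_n,k)$}

Let $\mathcal J$ be the maximal ideal of $V$, so that $L_{\wg}(k,0)=V/\mathcal J$ and $K(\g,k)=N/(N\cap\mathcal J)$. For a simple $\g$-module $E$, let $L_{\wg}(k,E)$ be the irreducible quotient of $V_{\wg}(k,E)$. Weight spaces may now be infinite dimensional.

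We use the following fact on finite normalizing extensions \cite{R}, \cite[Chapter 10]{MR}. If a ring $T$ is generated as a module over a subring $R$ by finitely many central elements, then $T\mathfrak m\ne T$ for every proper left ideal $\mathfrak m$ of $R$.

\begin{thm}\label{simple}
Let $\g=sl_n$ and $k\ne0,-n$.

(1) The irreducible admissible $N(\g,k)$-modules are exactly the $\Omega_\lambda(L_{\wg}(k,E))$, where $E$ is a simple weight $\g$-module and $\lambda$ is a weight of $E$. The top level of this module is $E_\lambda$.

(2) Such a module is a $K(\g,k)$-module if and only if $L_{\wg}(k,E)$ is an $L_{\wg}(k,0)$-module.
\end{thm}

\begin{proof}
(1) Put $M=L_{\wg}(k,E)$. Every nonzero vector of $M(\lambda)$ generates $M$, and so generates $M(\lambda)$ over $V^0$. Hence $\Omega_\lambda(M)$ is irreducible, with top level $E_\lambda$.

For the converse, identify $A(N)$ with $\Gamma$. By Lemma \ref{leading}, $U(\g)^\h$ is generated by $\Gamma$ and the central subspace $\h$. For a root $\alpha$ with $sl_2$-triple $e,h,f$, set
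$$u_\alpha=ef-\frac h2-\frac{h^2}{2k},\qquad
P_\alpha=(ef)(fe)=\Big(u_\alpha+\frac{h^2}{2k}\Big)^2-\frac{h^2}4.$$
Both elements lie in $\Gamma$. The condition for $I$ is trivial if $\alpha(\varpi_I)=0$, and otherwise we may assume that $\alpha(\varpi_I)=1$. Then both projections of $P_\alpha$ vanish, and
$$\gamma_I(u_\alpha)=\frac{h(k-h)}{2k},\qquad\gamma_{I^c}(u_\alpha)=-\frac{h(k+h)}{2k},\qquad\tau_I(h)=h-k.$$
So each $h_\alpha$ satisfies a monic quartic equation over $\Gamma$. Thus $U(\g)^\h$ is generated as a $\Gamma$-module by finitely many central elements.

Let $U=\Gamma/\mathfrak m$ be a simple $\Gamma$-module. By the fact quoted above, $U(\g)^\h/U(\g)^\h\mathfrak m$ has a simple quotient $U'$. By Schur's lemma in countable dimension, $\h$ acts on $U'$ by a weight $\lambda$. So $U'$ is simple over $\Gamma$, and the nonzero map $U\to U'$ is an isomorphism. Let $E$ be the quotient of $E(U')$ by its largest submodule with zero $\lambda$-weight space. Then $E$ is simple and $E_\lambda\cong U$. Zhu's correspondence now gives (1).

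(2) One direction is clear. Suppose that $\mathcal J$ acts nontrivially on $M$, and take $0\ne w\in M(\lambda)$. The vectors annihilated by all modes of $\mathcal J$ form a proper submodule, which must be zero. So the $v_jw$ with $v\in\mathcal J$ span a nonzero submodule, which is $M$. Taking weight $\lambda$ components shows that $\mathcal J\cap V^0=M_{\wh}(k)\otimes(N\cap\mathcal J)$ acts nontrivially on $M(\lambda)$. Hence $N\cap\mathcal J$ acts nontrivially on $\Omega_\lambda(M)$.
\end{proof}

For a positive integer $k$ this sharpens the classification of \cite{DR} in type $A$. Every irreducible $K(sl_n,k)$-module has as its top level a weight space of some $L_\g(\Lambda)$ with $\<\Lambda,\theta\>\le k$.

\begin{rem}{\rm
The map $\pi$ is not injective for $\g=G_2$ and $k=1$. Indeed, $N(\g,k)$ contains $N(sl_2,k_\alpha)$ for each root $\alpha$. So the image of $\pi$ contains $u_\alpha$ and $P_\alpha$, formed with $k_\alpha$ in place of $k$. If $\pi$ were injective, the proof of Theorem \ref{simple} would apply. Every irreducible $K(G_2,1)$-module would then come from a weight of the trivial or the seven dimensional module, and would have conformal weight $0$, $2/5$ or $1/15$. But for a short root $\alpha$, the module $\Omega_\alpha(L_{\wg}(1,0))$ has conformal weight $2/3$.}
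\end{rem}

\end{document}
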